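# A sharp Itô formula for rough Lévy-driven Volterra processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Itô formula of Bender and Marquardt for convoluted Lévy processes, and its extension by Bender, Knobloch and Oberacker, require a kernel that is finite on the diagonal. In Skorokhod form, they also assume that the terms of the formula exist. We remove the existence assumption for kernels of square-integrable variation. We then prove a renormalised formula for kernels with a singularity $(t-s)^{H-1/2}$, $0<H<1/2$, and determine exactly when it holds. For $H<1/4$ the condition is that the driving process has no Brownian part and $\int_{|x|\le1}|x|^{4H/(1-2H)}\nu(dx)<\infty$. A logarithmic condition appears at $H=1/4$. For periodic functions there is a second sharp threshold, $H>1-\sqrt3/2$.

## 1. Introduction

### 1.1 Setting

Let $L$ be a two-sided centred Lévy process,
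$$dL_s=\sigma\,dW_s+\int x\,\tilde N(ds,dx),\qquad \int x^2\,\nu(dx)<\infty ,$$
which generates the underlying $\sigma$-field. No higher moments are assumed. Fix $T>0$ and put
$$M_t=\int_{-\infty}^t f(t,s)\,dL_s,\qquad v(t)=\sigma^2\int f(t,s)^2\,ds,\qquad 0\le t\le T .$$

For $z=(s,x)\in\mathbb R^2$ let $\mu(dz)=ds\,\bar\nu(dx)$, where $\bar\nu$ is $\nu$ plus, if $\sigma>0$, a unit mass at $0$. Let $I_n$ denote multiple integrals with respect to the noise that equals $\tilde N$ on $\{x\ne0\}$ and $dW$ on $\{x=0\}$. Put $j(x)=x$ for $x\neq0$ and $j(0)=\sigma$. Then $M_t=I_1(h_t)$, where $h_t(z)=j(x)f(t,s)$.

The $S$-transform of $F\in L^2(P)$ is
$$SF(\eta)=E[F\mathcal E(\eta)],\qquad \mathcal E(\eta)=\sum_n I_n(\eta^{\otimes n})/n! .$$
Write $m_t(\eta)=SM_t(\eta)=\langle h_t,\eta\rangle$. Let $\mathcal T$ be the span of the functions $\varphi(s)\chi(x)$, where $\varphi\in C_c^\infty(\mathbb R)$ and either $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$ or $\chi=1_{\{0\}}$.

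Following [5], the **Skorokhod integral** $\int_0^TY_t\,M^\diamond(dt)$ *exists* if there is $\Phi\in L^2(P)$ such that
$$S\Phi(\eta)=\int_0^T SY_t(\eta)\,\dot m_t(\eta)\,dt\qquad(\eta\in\mathcal T).\tag{1}$$
Its value is then $\Phi$. Using a small test class strengthens our non-existence results. Our existence results also hold for the test class of [5]; see the end of Section 4.

### 1.2 Previous results

The formula in question is
$$G(M_T)=G(0)+\int_0^TG'(M_t)\,M^\diamond(dt)+\frac12\int_0^TG''(M_t)\,dv(t)+J+K,\tag{2}$$
where $J$ is the usual sum over jumps and $K$ is a memory term.

Bender and Marquardt [5, Theorem 5.4] prove (2) for $\sigma=0$, for $L$ with all moments, and for compactly supported kernels with bounded derivatives, *provided all terms exist in $L^2$*.

The strongest result I know is that of Bender, Knobloch and Oberacker [4]. They allow a Brownian part and fewer moments. Their kernels are continuous up to the diagonal and include the fractional kernels with $H>1/2$. They prove unconditionally a rearranged identity in which the $M^\diamond$-integral does not appear. Formula (2) itself still carries the existence proviso.

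Integrals for singular kernels with jumps are constructed in [2, 7]. I know of no version of (2) for general $G$ in that setting, and of no necessary condition for it.

For fractional Brownian motion, (2) holds for every $H\in(0,1)$ [3, 6]. There $H=1/4$ is a barrier for the classical divergence operator [1, 6], but weak definitions such as (1) overcome it.

### 1.3 New results

Call a measurable kernel **regular** if
$$f(t,s)=b(s)1_{\{s\le t\}}+\int_0^t\dot f(r,s)\,dr,\qquad V(s):=|b(s)|+\int_0^T|\dot f(r,s)|\,dr\in L^2(\mathbb R),$$
where $b=0$ outside $(0,T]$ and $\dot f(r,s)=0$ for $r\le s$.

Call it **rough of index** $H\in(0,\frac12)$ if $f1_{\{s\le0\}}$ is regular and, for $s>0$,
$$f(t,s)=k(t-s)1_{\{s<t\}},\qquad k(r)=r^{-a}+k_0(r),\qquad a=\tfrac12-H,$$
with $k_0$ absolutely continuous on $[0,T]$. For $0<s<t$ we write $\dot f(t,s)=k'(t-s)$.

The kernels of [5, Theorem 5.4] are regular. The Mandelbrot–Van Ness kernel $(t-s)_+^{H-1/2}-(-s)_+^{H-1/2}$ is regular for $\frac12\le H<1$ and rough for $0<H<\frac12$. Riemann–Liouville kernels with $H<\frac12$, and gamma kernels $k(r)=r^{-a}e^{-\lambda r}$, give further rough examples.

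In both classes $M$ is adapted and $L^2$-continuous, so it has a predictable version. We denote this version by $M_{s-}$. If $M$ is càdlàg, one may take the left limit. Put
$$R(y,w)=G(y+w)-G(y)-wG'(y).$$

**Theorem 1.** *Let $f$ be regular, and let $G\in C^2$ have bounded $G'$ and $G''$. Then $\int_0^TG'(M_t)M^\diamond(dt)$ exists. The series*
$$J=\sum_{0<s\le T}R(M_{s-},b(s)\Delta L_s),$$
$$K=\sum_{s\le T}\Delta L_s\int_0^T\big[G'(M_t)-G'(M_t-f(t,s)\Delta L_s)\big]\dot f(t,s)\,dt$$
*converge absolutely almost surely and belong to $L^2(P)$, and (2) holds.*

The series $K$ is a pathwise form of the anticipating $N^\diamond$-integral in [4, 5]. Theorem 1 does not contain all of [4], which uses different kernel hypotheses and allows $G$ of polynomial growth when $\sigma>0$.

For a rough kernel, $f(t,t)=\infty$ and $\dot f$ is not integrable, so neither $J$ nor $K$ makes sense. For $0<\varepsilon<T$ define
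$$J_\varepsilon=\sum_{0<s\le T}R(M_{s-},k(\varepsilon)\Delta L_s).$$
Define $K_\varepsilon$ like $K$, but with the integral restricted to $t>s+\varepsilon$ when $s>0$. In general these diverge separately. For example, if $\nu$ is finite and $G$ is bounded, then $J_\varepsilon=-k(\varepsilon)\sum G'(M_{s-})\Delta L_s+O(1)$.

Let $H_*=1-\sqrt3/2\approx0.134$. We say that **condition $(C_H)$** holds in each of the following cases:

- $H>\frac14$;
- $H=\frac14$, $\sigma=0$ and $\int_{|x|\le1}x^2\log(1/|x|)\,\nu(dx)<\infty$;
- $H<\frac14$, $\sigma=0$ and $\int_{|x|\le1}|x|^{4H/(1-2H)}\,\nu(dx)<\infty$.

Call $G$ **nondegenerate** if $P(G''(M_t)\ne0)>0$ for some $t\in(0,T)$. For the Mandelbrot–Van Ness kernel and $\nu\ne0$, this just means that $G$ is not affine (Lemma 9).

**Theorem 2 (main theorem).** *Let $f$ be rough of index $H$ and let $\nu\ne0$. Let $G\in C^3$ be nondegenerate, with $G',G'',G'''$ bounded. Assume at least one of*

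- **(A)** $|G''(y)|+|G'''(y)|\le C(1+y^2)^{-1}$;
- **(B)** $H>H_*$.

*Then the following are equivalent:*

- **(i)** *$\int_0^TG'(M_t)M^\diamond(dt)$ exists;*
- **(ii)** *$J_\varepsilon+K_\varepsilon$ converges in $L^2(P)$ as $\varepsilon\downarrow0$;*
- **(iii)** *$(C_H)$ holds.*

*In that case*
$$G(M_T)=G(0)+\int_0^TG'(M_t)\,M^\diamond(dt)+\frac12\int_0^TG''(M_t)\,dv(t)+\lim_{\varepsilon\downarrow0}(J_\varepsilon+K_\varepsilon).\tag{3}$$
*The implications (ii)⇒(i)⇒(iii) need neither (A) nor (B). The implications (iii)⇒(ii)⇒(i), and (3), do not need nondegeneracy.*

The constant in (B) is optimal.

**Theorem 3.** *Let $f$ be rough of index $H$ and let $\nu\neq0$. Let $G\in C^3$ have a nonconstant periodic derivative, for example $G=\sin$. Then $\int_0^TG'(M_t)M^\diamond(dt)$ exists if and only if $(C_H)$ holds and $H>1-\sqrt3/2$.*

As an illustration, take the Mandelbrot–Van Ness kernel with $H\in(0,1)$ and any nonzero Schwartz function $G$. Theorems 1 and 2 give the exact range in which the Skorokhod integral exists and the Itô formula holds.

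| Driving process | Range |
|---|---|
| compensated compound Poisson | all $H$ |
| $\sigma=0$ and $\nu(dx)\asymp\lvert x\rvert^{-1-\alpha}dx$ near $0$, with $0<\alpha<2$ | $H>\alpha/(2\alpha+4)$ |
| $\sigma>0$ and $\nu\ne0$ | $H>1/4$ |

Thus, for $H\le1/4$, adding any jump component to the driving Brownian motion destroys the Gaussian formula.

Throughout, $g=G'$ and $C$ denotes a constant that may change from line to line.

## 2. Standard tools

We use the following facts; see [5, 7, 8, 10]. The pathwise identity in (T4) can be found in [8, 9].

**(T1) Chaos expansion.** Every $F\in L^2(P)$ has an expansion $F=\sum I_n(f_n)$, with $EF^2=\sum n!\|f_n\|^2$ and $SF(\eta)=\sum\langle f_n,\eta^{\otimes n}\rangle$. So $\lambda\mapsto SF(\lambda\eta)$ is entire. Since $\mathcal T$ is dense in $L^2(\mu)$, the variable $F$ is determined by $SF$ on
$$\mathcal T_1=\{\eta\in\mathcal T:\|\eta\|_\infty<1\}.$$
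By analyticity, it suffices to check (1) on $\mathcal T_1$ when $Y$ is bounded.

Termwise differentiation and Cauchy–Schwarz give
$$\partial_\zeta\partial_{\zeta'}SF(\eta)=\langle\Theta_F,\zeta\otimes\zeta'\rangle,\qquad\|\Theta_F\|_{L^2(\mu\otimes\mu)}\le C(\eta)\|F\|_2,$$
with $C(\eta)$ locally bounded.

**(T2) Change of measure.** For $\eta\in\mathcal T_1$, the measure $\mathcal E(\eta)\,dP$ is a probability measure. Under it, $N$ is Poisson with intensity $(1+\eta)\,ds\,d\nu$, and $W$ is an independent Brownian motion with drift $\eta(s,0)$. We write $E^\eta$ for its expectation.

**(T3) Derivative and divergence.** Let $\mathbb D$ be the domain of the Malliavin derivative $D$, with norm $\|F\|_{\mathbb D}^2=EF^2+E\int(D_zF)^2\mu(dz)$. For $F\in\mathbb D$,
$$\partial_\zeta SF(\eta)=\int S(D_zF)(\eta)\,\zeta(z)\,\mu(dz).$$
For $\phi\in C_b^1$,
$$D_z\phi(M_t)=\begin{cases}\phi(M_t+h_t(z))-\phi(M_t),&x\ne0,\\ \phi'(M_t)h_t(z),&x=0.\end{cases}$$
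In particular, $\sup_{t,y}\|g(M_t+y)\|_{\mathbb D}<\infty$.

The divergence $\delta$ is a contraction from $L^2(\mu;\mathbb D)$ to $L^2(P)$, and
$$S\delta(u)(\eta)=\int S(u(z))(\eta)\,\eta(z)\,\mu(dz).$$

**(T4) Mecke's formula.** For a field $c\ge0$ supported on $\{x\neq0\}$,
$$E\sum_{z\in N}c(z;N\setminus z)=E\int c\,d\mu .$$
If instead $c\in L^2(\mu;\mathbb D)\cap L^1(\mu\otimes P)$ has that support, the series converges absolutely and
$$\sum_{z\in N}c(z;N\setminus z)=\delta(c)+\int c\,d\mu .$$
Deleting the point $z=(s,x)$ changes $M_t$ to $M_t-h_t(z)$ for each fixed $t$. It leaves $M_{s-}$ unchanged.

## 3. An identity for $S$-transforms, and Theorem 1

In this section $G\in C^2$, with $g$ and $g'$ bounded, and $\eta\in\mathcal T_1$. For a kernel $e$ put
$$\Psi_t^e(y)=\iint R(y,xe(t,s))(1+\eta(s,x))\,\nu(dx)\,ds .$$
If $e$ is regular with diagonal value $b$, Fubini's theorem gives $\Psi^e_t=\int_0^t\psi_r^e\,dr$, where
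$$\begin{aligned}\psi_t^e(y)={}&\int R(y,xb(t))(1+\eta(t,x))\,\nu(dx)\\&+\iint[g(y+xe(t,s))-g(y)]\,x\dot e(t,s)(1+\eta(s,x))\,\nu(dx)\,ds .\end{aligned}\tag{4}$$
If $e(t,s)=\ell(t-s)1_{\{0<s<t\}}$ with $\ell\in L^2(0,T)$, the substitution $r=t-s$ gives the same representation with
$$\psi_t^e(y)=\int R(y,x\ell(t))(1+\eta(0,x))\,\nu(dx)+\int_0^t\!\!\int R(y,x\ell(r))\,\partial_s\eta(t-r,x)\,\nu(dx)\,dr.\tag{5}$$
When both formulas apply, they agree for almost every $t$ and, by continuity, all $y$.

For rough $f$, let $\psi^f$ be the sum of (4) for $f1_{\{s\le0\}}$ and (5) for $\ell=k$. In every case
$$|\psi^e_t(y)|\le\|G''\|_\infty\lambda(t),\tag{6}$$
with $\lambda\in L^1(0,T)$ independent of $G$. The same computations show that $v$ and $m(\eta)$ are absolutely continuous.

**Lemma 4.** *If $f$ is regular or rough, then*
$$E^\eta G(M_T)=G(0)+\int_0^TE^\eta\Big[g(M_t)\dot m_t(\eta)+\tfrac12g'(M_t)\dot v(t)+\psi_t^f(M_t)\Big]dt .$$

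*Proof.* We use the Fourier method of [5]. For $G(y)=e^{i\xi y}$ we have $\psi_t^f(y)=e^{i\xi y}\psi^f_t(0)$. By (T2),
$$E^\eta e^{i\xi M_t}=\exp\big(i\xi m_t(\eta)-\tfrac12\xi^2v(t)+\Psi_t^f(0)\big).$$
The claim for this $G$ is the chain rule for absolutely continuous functions. Fourier inversion and (6) extend it to $G\in C_c^\infty$.

For general $G$, cutting off and mollifying gives $G_n\in C_c^\infty$ with $G_n^{(i)}\to G^{(i)}$ pointwise for $i\le2$, and with $G_n',G_n''$ uniformly bounded. Dominated convergence finishes the proof. ∎

For any regular kernel $e$, not necessarily equal to $f$, define
$$u^e(z)=j(x)\Big[b(s)g(M_{s-})+\int_0^Tg(M_t)\dot e(t,s)\,dt\Big],$$
$$c^e(z)=R(M_{s-},xb(s))+\int_0^T[g(M_t+xe(t,s))-g(M_t)]\,x\dot e(t,s)\,dt .$$
Since $R(y,w)=\int_0^w[g(y+\theta)-g(y)]\,d\theta$, (T3) and the boundedness of $g'$ give
$$\|u^e(z)\|_{\mathbb D}+\|c^e(z)\|_{\mathbb D}\le C|j(x)|V(s),\qquad|c^e(z)|\le Cx^2V(s)^2 .$$
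These bounds hold for each summand of $c^e$ separately. By (T4),
$$\Gamma^e:=\sum_{z\in N}c^e(z;N\setminus z)=\delta(c^e)+\int c^e\,d\mu\in L^2(P).\tag{7}$$
Let $m^e$ be defined like $m$, with $e$ in place of $f$. By (T3) and Fubini's theorem,
$$S\delta(u^e)(\eta)=\int_0^TSg(M_t)(\eta)\,\dot m^e_t(\eta)\,dt,\qquad S\Gamma^e(\eta)=\int_0^TE^\eta\psi_t^e(M_t)\,dt.\tag{8}$$
The first identity holds for all $\eta\in L^2(\mu)$.

**Proof of Theorem 1.** Take $e=f$. By (8), the Skorokhod integral exists and equals $\delta(u^f)$. By (T4), the two summands of $c^f$ produce $J$ and $K$, each absolutely convergent and in $L^2(P)$. By Lemma 4 and (8), the two sides of (2) have the same $S$-transform. ∎

**Proof of (ii)⇒(i) and of (3).** Let $f$ be rough. Let $f_\varepsilon$ be obtained from $f$ by replacing $k$ with $k_\varepsilon(r)=k(r\vee\varepsilon)$, and giving it the value $k(\varepsilon)$ on the diagonal. Then $f_\varepsilon$ is regular, with $b=k(\varepsilon)$ on $(0,T]$. It agrees with $f$ wherever $\dot f_\varepsilon\neq0$. Hence $\Gamma^{f_\varepsilon}=J_\varepsilon+K_\varepsilon$. By (5),
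$$\int_0^T\sup_y|\psi^{f_\varepsilon}_t(y)-\psi_t^f(y)|\,dt\le C\int_0^\varepsilon(k^2+k_\varepsilon^2)\,dr\longrightarrow0.\tag{9}$$

Suppose $\Gamma^{f_\varepsilon}\to\Gamma$ in $L^2(P)$. By (8) and (9), $S\Gamma(\eta)=\int_0^TE^\eta\psi_t^f(M_t)\,dt$. Lemma 4 now shows that
$$\Phi=G(M_T)-G(0)-\tfrac12\int_0^T g'(M_t)\,dv(t)-\Gamma$$
satisfies (1). ∎

## 4. Sufficiency

In this section $f$ is rough, $g\in C_b^2$, and $(C_H)$ holds together with (A) or (B). Note that
$$\frac{4H}{1-2H}=\frac1a-2,\qquad H>H_*\iff2a(1+a)<1 .$$

The main estimate says that $g(M)$ has $a$ derivatives in time in the mean-square sense. For $H\le1/4$ this is false for $M$ itself. The gain comes from the fact that $g$ flattens the spikes which the jumps of $L$ create in $M$.

**Proposition 5.** *Let $Y^y(t)=g(y+M_t)1_{(0,T]}(t)$ and*
$$\omega(\tau)=\sup_{y\in\mathbb R}\|Y^y(\cdot+\tau)-Y^y\|^2_{L^2(\mathbb R;\mathbb D)} .$$
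*Then $\int_0^\infty\omega(\tau)\tau^{-1-2a}\,d\tau<\infty$.*

*Proof.* Since $\omega$ is bounded, it suffices to consider $\tau<T\wedge1$. Constants below do not depend on $t,\tau,y$. Put
$$\varrho(y,y')=\begin{cases}|\arctan y-\arctan y'|&\text{in case (A)},\\|y-y'|^2\wedge1&\text{in case (B)}.\end{cases}$$
In both cases, for $\phi\in\{g,g'\}$,
$$|\phi(y)-\phi(y')|^2\le C\varrho(y,y'),\qquad\varrho(y+w,y'+w)\le2(1+w^2)\varrho(y,y').\tag{10}$$
In case (A), the second inequality follows from $1+y^2\le2(1+w^2)(1+(y+w)^2)$.

For $0\le t\le T-\tau$ write $t'=t+\tau$ and $\Delta=h_{t'}-h_t$. Let
$$Z=(0,T]\times\{|x|>\tau^a\},\qquad n_\tau=\nu(|x|>\tau^a),$$
and define
$$\alpha_t=\int_{Z^c}\Delta^2\,d\mu,\qquad\beta_t=\int_Z|\Delta|\,d\mu,\qquad\gamma_t(y)=\int_Z\varrho(y+h_t,y+h_{t'})\,d\mu .$$
Put $\kappa_t(y)=\alpha_t+\beta_t^2+\gamma_t(y)$. By (10),
$$\kappa_t(y+w)\le2(1+w^2)\kappa_t(y).\tag{11}$$

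*Step 1. For $\phi\in\{g,g'\}$,*
$$E|\phi(y+M_{t'})-\phi(y+M_t)|^2\le C\kappa_t(y).\tag{12}$$

Since $\phi$ is bounded, we may assume $\beta_t\le1$. Let $\Sigma=\sum_{z\in N\cap Z}\Delta(z)$, which is a finite sum. Then
$$M_{t'}-M_t-\Sigma=I_1(\Delta1_{Z^c})-\int_Z\Delta\,d\mu$$
has second moment at most $\alpha_t+\beta_t^2$. As $\phi$ is Lipschitz, by (10) it remains to bound $E\varrho(y+M_t,y+M_t+\Sigma)$.

In case (B), separate the event that $N\cap Z$ contains a point with $|\Delta|>1$. This gives
$$E(\Sigma^2\wedge1)\le\mu(Z\cap\{|\Delta|>1\})+\int_{Z\cap\{|\Delta|\le1\}}\Delta^2\,d\mu+\beta_t^2=\gamma_t(y)+\beta_t^2 .$$

In case (A), add the points of $N\cap Z$ in order of their times, which are almost surely distinct. Put
$$U_s=M_t+\sum_{z'=(s',x')\in N\cap Z,\ s'<s}\Delta(z').$$
Since $\beta_t\le1$, we have $EU_s^2\le C$. Inserting a point $z=(s,x)$ into $N$ changes $U_s$ to $U_s+h_t(z)$. The triangle inequality, Mecke's formula and (10) give
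$$\begin{aligned}E\varrho(y+M_t,y+M_t+\Sigma)&\le E\sum_{z\in N\cap Z}\varrho\big(y+U_s,\,y+U_s+\Delta(z)\big)\\&=\int_ZE\varrho\big(y+U_s+h_t(z),\,y+U_s+h_{t'}(z)\big)\,\mu(dz)\\&\le C\gamma_t(y).\end{aligned}$$
This proves (12).

*Step 2. We have $\|g(y+M_{t'})-g(y+M_t)\|_{\mathbb D}^2\le C\kappa_t(y)$.*

Let $x\ne0$ and $w=h_t(z)$. Then $D_z[g(y+M_{t'})-g(y+M_t)]=X_1+X_2$, where
$$X_1=g(y+M_{t'}+h_{t'}(z))-g(y+M_{t'}+w),$$
$$X_2=[g(y+w+M_{t'})-g(y+w+M_t)]-[g(y+M_{t'})-g(y+M_t)].$$
Off $Z$ we have $EX_1^2\le C\Delta(z)^2$. On $Z$, (10) gives $EX_1^2\le C\varrho(y+h_t(z),y+h_{t'}(z))$.

Next, $EX_2^2\le Cw^2\kappa_t(y)$. For $|w|>1$ this follows from (11) and (12) with $\phi=g$. For $|w|\le1$, write
$$X_2=\int_0^w[g'(y+\theta+M_{t'})-g'(y+\theta+M_t)]\,d\theta$$
and use them with $\phi=g'$.

For $x=0$ the derivative equals
$$g'(y+M_{t'})\Delta(z)+h_t(z)[g'(y+M_{t'})-g'(y+M_t)].$$
Its second moment is at most $C\Delta(z)^2+Ch_t(z)^2\kappa_t(y)$. Integrating these bounds in $z$, and using $\sup_t\|h_t\|_2<\infty$, completes Step 2.

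*Step 3. Bounds on $\kappa$.*

Write $f=f^1+f^0$, where $f^1(t,s)=(t-s)^{-a}1_{\{0<s<t\}}$. A function $\phi$ on $[0,T]$ satisfies
$$\int_0^{T-\tau}|\phi(t+\tau)-\phi(t)|^i\,dt\le\tau\,(\operatorname{Var}\phi)^i,\qquad i=1,2,\tag{13}$$
where Var denotes total variation. The variation of $f^0(\cdot,s)$ is square integrable in $s$. So (13) for $f^0$ and scaling for $f^1$ give
$$\int_0^{T-\tau}\|f^0(t',\cdot)-f^0(t,\cdot)\|_2^2\,dt\le C\tau,\qquad\|f^1(t',\cdot)-f^1(t,\cdot)\|_i^i\le C\tau^{1-ia}\quad(i=1,2).$$
By Cauchy–Schwarz, $\big(\int_{|x|>\tau^a}|x|\,d\nu\big)^2\le Cn_\tau$. Therefore
$$\int_0^{T-\tau}\alpha_t\,dt\le C\tau+C\tau^{1-2a}\Big(\sigma^2+\int_{|x|\le\tau^a}x^2\,d\nu\Big),$$
$$\int_0^{T-\tau}\beta_t^2\,dt\le Cn_\tau(\tau^{2-2a}+\tau)\le C\tau n_\tau .$$

In case (A), for $z\in Z$ the function $t\mapsto\arctan(y+h_t(z))$ has variation at most $2\pi+2|x|\,\|k_0'\|_1$. Indeed, it is constant before $s$ and jumps by at most $\pi$ at $s$. After $s$ it stays in an interval of length $\pi$, and its derivative multiplied by $\operatorname{sgn}x$ is at most $|xk_0'(t-s)|$. So (13) gives
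$$\int_0^{T-\tau}\gamma_t(y)\,dt\le C\tau(n_\tau+1).$$

In case (B),
$$\int\big(x^2|f^1(t',s)-f^1(t,s)|^2\wedge1\big)\,ds\le\tau+\int_0^\infty(x^2\tau^2r^{-2-2a}\wedge1)\,dr=\tau+C(|x|\tau)^{1/(1+a)} .$$
Hence
$$\int_0^{T-\tau}\gamma_t(y)\,dt\le C\tau(n_\tau+1)+C\int_{|x|>\tau^a}(|x|\tau)^{1/(1+a)}\,d\nu .$$

*Step 4. Integration in $\tau$.*

The two ends of $(0,T]$ contribute at most $C\tau$ to $\omega(\tau)$. By Steps 2 and 3,
$$\omega(\tau)\le C\Big[\tau+\sigma^2\tau^{1-2a}+\tau n_\tau+\tau^{1-2a}\int_{|x|\le\tau^a}x^2\,d\nu+\int_{|x|>\tau^a}(|x|\tau)^{1/(1+a)}\,d\nu\Big],$$
where the last term is present only in case (B).

Multiply by $\tau^{-1-2a}$ and integrate over $(0,1)$. The first two terms give finite integrals, because $a<\frac12$ and because $\sigma=0$ unless $a<\frac14$. Apply Tonelli's theorem to the other three. A jump size $|x|>1$ contributes at most $Cx^2$. A jump size $|x|\le1$ contributes, respectively,
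$$\int_0^{|x|^{1/a}}\tau^{-2a}\,d\tau=C|x|^{1/a-2},\qquad x^2\int_{|x|^{1/a}}^1\tau^{-4a}\,d\tau,$$
$$|x|^{1/(1+a)}\int_0^{|x|^{1/a}}\tau^{\frac1{1+a}-1-2a}\,d\tau=C|x|^{1/a-2}.$$
The last integral converges because $2a(1+a)<1$ in case (B). All three expressions are $\nu$-integrable on $\{|x|\le1\}$ under $(C_H)$. ∎

To reach the borderline cases of $(C_H)$ we use orthogonality in frequency.

**Lemma 6.** *Let $\mathcal H$ be a separable Hilbert space and let $r\mapsto F_r\in L^2(\mathbb R;\mathcal H)$ be measurable. Suppose that $\|F_r(\cdot+\tau)-F_r\|^2\le\omega(\tau)$ for all $r\in(0,T]$ and $\tau>0$, and that $A^2:=\int_0^\infty\omega(\tau)\tau^{-1-2a}\,d\tau<\infty$. Then*
$$\int_\varepsilon^T[F_r(\cdot+r)-F_r]\,r^{-1-a}\,dr$$
*has norm at most $C_aA$ and converges in $L^2(\mathbb R;\mathcal H)$ as $\varepsilon\downarrow0$.*

*Proof.* For $l\in\mathbb Z$ let $\Pi_l$ be the Fourier projection onto $2^l\le|\xi|<2^{l+1}$. For such $\xi$ and for $\tau\in[2^{-l-1},2^{-l}]$, the quantity $|e^{i\xi\tau}-1|$ is bounded below by an absolute constant. So $\sup_r\|\Pi_lF_r\|^2\le C\omega(\tau)$ for these $\tau$. Averaging over $\tau$ shows that the numbers $\rho_l=2^{la}\sup_r\|\Pi_lF_r\|$ satisfy $\sum_l\rho_l^2\le CA^2$. Moreover,
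$$\int_0^T\|\Pi_l[F_r(\cdot+r)-F_r]\|\,r^{-1-a}\,dr\le2^{-la}\rho_l\int_0^\infty\min(2,2^{l+1}r)\,r^{-1-a}\,dr=C_a\rho_l .$$
Thus each projection of the integral converges and has norm at most $C_a\rho_l$. Orthogonality and dominated convergence in $\ell^2$ finish the proof. ∎

**Proof of (iii)⇒(ii).** For $s\le0$ the field $c^{f_\varepsilon}$ does not depend on $\varepsilon$. For $0<s\le T$ we have
$$R(y,xk(\varepsilon))=R(y,xk(T))-\int_\varepsilon^T[g(y+xk(r))-g(y)]\,xk'(r)\,dr .$$
Hence, with $F_r=Y^{xk(r)}-Y^0$,
$$c^{f_\varepsilon}(s,x)=R(M_{s-},xk(T))+x\int_\varepsilon^T[F_r(s+r)-F_r(s)]\,k'(r)\,dr .\tag{14}$$

Split $k'(r)=-ar^{-1-a}+k_0'(r)$. The part with $k_0'$ converges absolutely in $L^2(ds;\mathbb D)$. The other part converges by Proposition 5 and Lemma 6, applied with $4\omega$. In both parts the norms are bounded uniformly in $x$ and $\varepsilon$.

Since $\int x^2d\nu<\infty$, dominated convergence shows that $c^{f_\varepsilon}$ converges in $L^2(\mu;\mathbb D)$ to some field $c$. Thus $\delta(c^{f_\varepsilon})\to\delta(c)$ in $L^2(P)$.

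Finally, take $\eta=0$ in the definition of $\psi$. Then $\int c^{f_\varepsilon}d\mu=\int_0^T\psi_t^{f_\varepsilon}(M_t)\,dt$, and this converges in $L^\infty(P)$ by (9). By (7),
$$J_\varepsilon+K_\varepsilon\longrightarrow\delta(c)+\int_0^T\psi_t^f(M_t)\,dt\qquad\text{in }L^2(P).\qquad∎$$

**The integral is a genuine divergence.** For $0<s\le T$,
$$u^{f_\varepsilon}(s,x)=j(x)\Big[k(T)Y^0(s)+\int_\varepsilon^T[Y^0(s+r)-Y^0(s)]\,k'(r)\,dr\Big].$$
This is a truncation of the operator used in [1, 2]; the idea of regularising the kernel also comes from [1]. The argument just given shows that $u^{f_\varepsilon}$ converges in $L^2(\mu;\mathbb D)$ to some $u$.

Let $\eta\in L^2(\mu)$ be such that $\bar\eta(s)=\int j(x)\eta(s,x)\,\bar\nu(dx)$ is $C^1$ on $[0,T]$. Then
$$\dot m_t(\eta)-\dot m_t^{f_\varepsilon}(\eta)=(k-k_\varepsilon)(t)\,\bar\eta(0)+\int_0^t(k-k_\varepsilon)(r)\,\bar\eta'(t-r)\,dr,$$
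which tends to $0$ in $L^1(0,T)$. By (8), $\Phi=\delta(u)$ satisfies (1) for every such $\eta$. This includes all the test functions of [5].

## 5. Necessity

In this section $f$ is rough, $\nu\ne0$ and $g\in C_b^2$.

It is not enough to show that $u^{f_\varepsilon}$ diverges. In the Gaussian case with $H\le1/4$, the integral (1) exists despite this divergence, because of a cancellation under symmetrisation. We show that jumps rule out that cancellation.

Fix $\eta_0\in\mathcal T$ and put $g_t(y)=S(g(M_t+y))(\eta_0)$. The functions $g_t(y)$ and $g_t'(y)$ are bounded. They are continuous in $t$, uniformly in $y$, because $M$ is $L^2$-continuous. Define
$$q_t(z)=S(D_zg(M_t))(\eta_0)=\begin{cases}g_t(h_t(z))-g_t(0),&x\neq0,\\ g_t'(0)h_t(z),&x=0.\end{cases}$$
Then $|q_t|\le C|h_t|$ everywhere, and $q$ is bounded on $\{x\ne0\}$.

**Proposition 7.** *Suppose that $\int_0^Tg(M_t)M^\diamond(dt)$ exists. Then there is a function $w(z,r)$, square integrable for $\mu(dz)\,dr$ on $\{0<s<r<T\}$, such that*
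$$q_t(z)=\int_t^Tw(z,r)(r-t)^{a-1}\,dr\quad\text{for almost all }(z,t)\text{ with }0<s<t<T.\tag{15}$$

*Proof.* Differentiate (1) at $\eta_0$ in directions $\zeta,\zeta'\in\mathcal T$. Since $m$ is linear in $\eta$, (T1) and (T3) give
$$\int_0^T\langle q_t,\zeta\rangle\,\dot m_t(\zeta')\,dt+\int_0^T\langle q_t,\zeta'\rangle\,\dot m_t(\zeta)\,dt=\langle\Theta,\zeta\otimes\zeta'\rangle,\tag{16}$$
where
$$\Theta=\Theta_\Phi-\int_0^T\Theta_{g(M_t)}\,\dot m_t(\eta_0)\,dt\in L^2(\mu\otimes\mu).$$

Since $\nu\ne0$, there is $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$ with $\int x\chi\,d\nu=1$. Fix $\theta\in(0,T)$. Take $\zeta$ with time support in $(0,\theta)$, and take $\zeta'(r,x')=\varphi(r)\chi(x')$ with $\varphi\in C_c^\infty(\theta,T)$. We compute the three terms of (16).

*The right-hand side* equals $\iint\zeta(z)\varphi(r)w_1(z,r)\,dr\,\mu(dz)$, where
$$w_1(z,r)=\int\Theta(z,(r,x'))\chi(x')\,\nu(dx')$$
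is square integrable.

*The second term on the left* involves only $t>\theta$, where $\dot m_t(\zeta)=\int j(x)k'(t-s)\zeta(z)\,\mu(dz)$. It therefore has the same form, with kernel
$$w_2(z,r)=j(x)\int_r^T\bar q_t(r)\,k'(t-s)\,dt,\qquad\bar q_t(r)=\int q_t(r,x')\chi(x')\,\nu(dx').$$
The function $\bar q$ is bounded, because $\chi$ is supported away from $0$. This is the step that uses the jumps. It follows that $|w_2(z,r)|\le C|j(x)|(r-s)^{-a}$, which is square integrable on $\{0<s<r<T\}$.

*For the first term on the left*, note that
$$\dot m_t(\zeta')=\int_0^t(t-r)^{-a}\varphi'(r)\,dr+B\varphi(t),$$
where $B\varphi=k_0(0)\varphi+k_0'*\varphi$ defines a bounded operator on $L^2(0,T)$. So this term equals
$$\iint\zeta(z)\big[Q(z,r)\varphi'(r)+w_3(z,r)\varphi(r)\big]\,dr\,\mu(dz),\qquad Q(z,r)=\int_r^Tq_t(z)(t-r)^{-a}\,dt,$$
where $w_3(z,\cdot)=B^*q_\cdot(z)$ is square integrable.

Put $w_0=w_1-w_2-w_3$. This function does not depend on $\theta$, $\zeta$ or $\varphi$. The admissible $\zeta$ are dense in $L^2(\{0<s<\theta\},\mu)$. Hence
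$$\int Q(z,r)\varphi'(r)\,dr=\int w_0(z,r)\varphi(r)\,dr$$
for almost every $z$ with $0<s<\theta$. Let $\theta$ run over the rationals and $\varphi$ over a countable $C^1$-dense family. We conclude that, for almost every $z$, $\partial_rQ(z,\cdot)=-w_0(z,\cdot)$ on $(s,T)$ in the sense of distributions.

For fixed $z$, the function $q_\cdot(z)$ is bounded near $T$, so $Q(z,r)\to0$ as $r\uparrow T$. Thus
$$\int_r^Tq_t(z)(t-r)^{-a}\,dt=\int_r^Tw_0(z,t)\,dt,\qquad s<r<T.$$
This is Abel's integral equation. Its unique locally integrable solution is (15), with $w=\pi^{-1}\sin(\pi a)\,w_0$. ∎

**Corollary 8.** *Under the same hypothesis,*
$$\int_0^T\!\!\int_0^t\!\!\int r^{-2a}\,q_t(t-r,x)^2\,\bar\nu(dx)\,dr\,dt<\infty,\tag{17}$$
*and, for almost every $z$ with $0<s<T$,*
$$\int_s^T\!\!\int_s^T\frac{|q_t(z)-q_{t'}(z)|^2}{|t-t'|^{1+2a}}\,dt\,dt'<\infty.\tag{18}$$

*Proof.* Extend $w(z,\cdot)$ by zero outside $(s,T)$. By (15),
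$$r^{-a}q_{s+r}(z)=\int_1^\infty w(z,s+\lambda r)(\lambda-1)^{a-1}\,d\lambda .$$
By Minkowski's inequality, the $L^2(dr)$ norm of this function is at most
$$\|w(z,\cdot)\|_2\int_1^\infty\lambda^{-1/2}(\lambda-1)^{a-1}\,d\lambda .$$
The last integral is finite since $a<\frac12$. (This is the classical Hardy inequality for fractional integrals.) Squaring and integrating in $z$ gives (17).

The right-hand side of (15), viewed as a function of $t\in\mathbb R$, has a Fourier transform of modulus $C|\xi|^{-a}|\hat w(z,\xi)|$. Plancherel's theorem gives (18). ∎

**Proof of (i)⇒(iii).** We may assume $a\ge\frac14$. By nondegeneracy and (T1), we can choose $\eta_0$ and $t_0\in(0,T)$ with $g_{t_0}'(0)\ne0$. Then $g'_t(0)\neq0$ for all $t$ near $t_0$. Fix such a $t$ for which the inner double integral in (17) is finite.

There are $c,\theta>0$ such that $|g_t(y)-g_t(0)|\ge c|y|$ for $|y|\le\theta$. Choose $r_0\in(0,t)$ so that $\frac12r^{-a}\le k(r)\le2r^{-a}$ on $(0,r_0]$. Then
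$$\sigma^2\int_0^{r_0}r^{-4a}\,dr+\int x^2\int_0^{r_0}r^{-4a}\,1_{\{r\ge(2|x|/\theta)^{1/a}\}}\,dr\,\nu(dx)<\infty .$$
The first term forces $\sigma=0$. As $x\to0$, the inner integral in the second term is comparable to $\log(1/|x|)$ if $a=\frac14$, and to $|x|^{1/a-4}$ if $a>\frac14$. This gives $(C_H)$ and completes the proof of Theorem 2. ∎

**Lemma 9.** *Suppose $g$ is nonconstant. If $g$ is periodic, or if $f$ is the Mandelbrot–Van Ness kernel, then $G$ is nondegenerate.*

*Proof.* Fix $t\in(0,T)$ and a nonzero $x\in\operatorname{supp}\nu$. The set
$$\mathcal Y=\{y:g'(M_t+y)=0\text{ a.s.}\}$$
is closed. If $y\in\mathcal Y$, applying $D$ shows that $y+h_t(z')\in\mathcal Y$ for almost every $z'=(s',x')$ with $x'\ne0$. Hence $y+xf(t,s)\in\mathcal Y$ at every continuity point $s$ of $f(t,\cdot)$.

Suppose $0\in\mathcal Y$. Since $k$ takes all large values, $\mathcal Y$ contains a half-line. If $g$ is periodic, this gives $\mathcal Y=\mathbb R$. The Mandelbrot–Van Ness kernel also takes every negative value, so again $\mathcal Y=\mathbb R$. By Fubini's theorem and continuity, $g'\equiv0$, a contradiction. ∎

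**Proof of Theorem 3.** Sufficiency is case (B) of Theorem 2. The necessity of $(C_H)$ follows from Lemma 9 and (i)⇒(iii). It remains to show that existence of the integral forces $H>H_*$.

Take $\eta_0=0$. Fix $z=(s,x)$ with $x\neq0$ and $0<s<T$ for which (18) holds. The Fourier coefficients of $g_s$ are those of $g$ multiplied by values of the characteristic function of $M_s$. This characteristic function has no zeros, because $M_s$ is infinitely divisible. Hence
$$p(y)=g_s(xy+xk_0(0))-g_s(0)$$
is continuous, nonconstant and periodic, with some period $\rho>0$. By the uniform continuity noted above,
$$q_{s+r}(z)=p(r^{-a})+o(1)\qquad(r\downarrow0).$$

Choose nondegenerate intervals $I,I'\subset(0,\rho)$ with $\inf_Ip>\sup_{I'}p$. Put
$$I_n=\{r>0:r^{-a}\in n\rho+I\},\qquad I_n'=\{r>0:r^{-a}\in n\rho+I'\}.$$
Both intervals have length comparable to $n^{-1-1/a}$, and their union has diameter $O(n^{-1-1/a})$. The rectangles $I_n\times I_n'$ are disjoint. For large $n$, the quantity $|q_{s+r}(z)-q_{s+r'}(z)|$ is bounded below on $I_n\times I_n'$ by a positive constant independent of $n$. So (18) implies
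$$\sum_nn^{-(1+1/a)(1-2a)}<\infty .$$
This means $(1+a)(1-2a)>a$, that is, $2a(1+a)<1$. Equivalently, $H>1-\sqrt3/2$. ∎
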